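\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Mrel}{\mathbb{M}^{\mathrm{rel}}_{P}}
\newcommand{\intP}{\mathrm{int}P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Shortest GKZ Vectors as a Minimizing Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q15, 14M25, 14L24, 52B20}

\begin{abstract}
Li, Sheng and Yao proved that the rescaled shortest GKZ vectors of a Delzant
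polytope converge to Sz\'ekelyhidi's optimal test function. We give a short
proof of their theorem in full. One inequality between lattice sums and
integrals shows that these vectors yield a minimizing sequence for the limit
problem itself, and strong convexity does the rest. Neither a priori bounds
on the vectors nor the boundary regularity of the limit is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P\subset\R^n$ be an $n$-dimensional lattice polytope of volume $V_P$.
We are interested in the minimizer of
\[
\Psi(\eta)=\frac12\int_P\eta^2\dd x+\int_{\partial P}\eta\dd\sigma
\]
among convex functions, and in recovering it from the lattice points of the
dilates of $P$. On each facet, $\mathrm{d}\sigma$ is the Lebesgue measure for
which the integral points of its hyperplane have covolume one.

\subsection*{The optimal test function}

By work of Sz\'ekelyhidi \cite{Sze08}, recalled in \S\ref{sec:theta}, $\Psi$
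has a unique minimizer $-\Theta_P$. The concave function $\Theta_P$ describes
the maximal K-destabilizer of the toric variety of $P$. Relative K-stability
\cite{Don02,Sze08} is measured by
\[
\Mrel(\eta)=\int_{\partial P}\eta\dd\sigma-\int_P\eta\,\ell_P\dd x,
\]
where the affine function $\ell_P$ is determined by requiring
$\Mrel(\alpha)=0$ for all affine $\alpha$.

\subsection*{Shortest GKZ vectors}

Put $P_k=P\cap k^{-1}\Z^n$. A triangulation $T$ of $P$ with vertices in $P_k$
has a GKZ vector $g_T\in\R^{P_k}$: its entry at $u$ is the total volume of the
simplices having $u$ as a vertex, divided by $(n+1)V_P$. The convex hull of
these vectors is the secondary polytope $\Sigma(P_k)$ of \cite{GKZ94}. Its
point $\sigma_k$ of least Euclidean norm is the \emph{shortest GKZ vector}.
Li, Sheng and Yao \cite{LSY26} showed that it gives the maximal
Chow-destabilizer at level $k$.

Let $\CC(P)$ be the set of continuous convex functions on $P$. For
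$f\in\R^{P_k}$, let $f^\vee\in\CC(P)$ be the largest convex function that is
at most $f$ on $P_k$. For continuous $\eta:P\to\R$ write
\[
S_k(\eta)=\frac1{k^n}\sum_{u\in P_k}\eta(u),\qquad
L_k(\eta)=2k\Big(S_k(\eta)-\int_P\eta\dd x\Big).
\]
The quantum functional of \cite{LSY26} and its minimizer on $\CC(P)$ (see
Lemma~\ref{lem:min}) are
\[
\Psi_k(\eta)=\tfrac12S_k(\eta^2)+L_k(\eta),\qquad
\psi_k=2V_Pk^{n+1}\sigma_k^\vee-2k .
\]

\subsection*{From Chow-destabilizers to K-destabilizers}

Yao \cite{Yao25} proposed to approximate maximal K-destabilizers by maximal
Chow-destabilizers. The following result, \cite[Theorem~4]{LSY26}, carries
this out for toric manifolds. Our aim is to give it a short proof.

\begin{thm}[Li--Sheng--Yao; proof in \S\ref{subsec:conv}]\label{thm:main}
(1) Suppose that $P$ is Delzant. Then $\psi_k\to-\Theta_P$ in $L^2(P)$ and
locally uniformly on $\intP$. In particular,
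\begin{equation}\label{eq:pointwise}
V_Pk^n\sigma_k^\vee(x)=1-\frac{\Theta_P(x)}{2k}+o\Big(\frac1k\Big),
\qquad x\in\intP .
\end{equation}
Furthermore $\min\Psi_k\to\min\Psi$, and
\[
\Mrel(\psi_k)\to\Mrel(-\Theta_P)=-\|\Theta_P-\ell_P\|_{L^2}^2 .
\]

(2) Let $P$ be any lattice polytope. Then $\psi_k\to-\Theta_P$ uniformly on
$P$ exactly when the family $\{\psi_k\}$ is uniformly bounded and
equicontinuous.
\end{thm}

The proof in \cite{LSY26} is by $\Gamma$-convergence. Its upper bound tests
$\Psi_k$ on $-\Theta_P$. This requires a theorem on the continuity of
$\Theta_P$ up to the boundary, and an extension of the two-term
Euler--Maclaurin formula from smooth functions \cite{Tat11} to continuous
convex ones. For the lower bound, the $\psi_k$ are normalized by affine
functions and bounded a priori, using a rough and a fine lattice estimate and
a discrete projection inequality. Donaldson's compactness theorem then
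produces a limit, and weak convergence is finally upgraded to strong
convergence.

We compare the two functionals directly instead.

\begin{thm}[Comparison, \S\ref{subsec:compare}]\label{thm:compare}
For a Delzant lattice polytope $P$ there are $A,C,k_0>0$ such that
\[
\Psi_k(\eta)\ge\Big(1-\frac Ak\Big)\Psi(\eta)-\frac Ck
\]
whenever $k\ge k_0$, $\eta\in\CC(P)$ and $\eta\ge-2k$.
\end{thm}

Together with an upper bound from smooth test functions, this says that
$\psi_k$ is a minimizing sequence for $\Psi$. Every such sequence converges
in the way claimed. The comparison rests on the identity
\begin{equation}\label{eq:identity}
\Psi_k(\eta)=\frac12\int_P\eta^2\dd x+L_k(\hat\eta),\qquad
\hat\eta\coloneqq\eta+\frac{\eta^2}{4k}=\frac{(\eta+2k)^2}{4k}-k,
\end{equation}
which is immediate from the definitions. If $\eta$ is convex and
$\eta\ge-2k$, then $\hat\eta$ is \emph{convex} and $\hat\eta\ge\eta$. So the
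discrete $L^2$-norm disappears, and it only remains to bound $L_k$ from below
on convex functions.

For that bound (Theorem~\ref{thm:key}) we glue multilinear interpolations by
a partition of unity indexed by the vertices. This construction is due to
\cite[\S5.2]{LSY26}, which builds on Lee and Yotsutani \cite{LY24}. Our change
is to integrate over the interior and the boundary at once, so that one
inequality, applied once, suffices. The Euler--Maclaurin input is replaced by
an elementary trapezoid formula, which also gives part~(2). Besides textbook
convexity, we quote only the existence theorem that defines $\Theta_P$.

\subsection*{Organization}

Minimizing sequences of $\Psi$ are treated in \S\ref{sec:theta}.
Theorems~\ref{thm:compare} and~\ref{thm:main} are proved in \S\ref{sec:main},
which closes with two by-products: a rate of convergence, and a singular
example where part~(1) fails. The Appendix proves the trapezoid formula.

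We write $P=\{l_F\ge0\text{ for all facets }F\}$, where
$l_F=\langle n_F,\cdot\rangle+a_F$ with $n_F\in\Z^n$ primitive and
$a_F\in\Z$. The measures $\mathrm{d}x$ and $\mathrm{d}\sigma$ are usually
omitted, and $\|\cdot\|$ is the norm of $L^2(P)$. Constants depend only on
$P$ unless a subscript indicates otherwise.

\section{The optimal test function and minimizing sequences}\label{sec:theta}

This section reduces the convergence of functions to the convergence of their
values under $\Psi$. Let $P^*$ be the union of $\intP$ and the relative
interiors of the facets. Let $\CC_1(P)$ consist of the continuous convex
functions on $P^*$ that are integrable on $\partial P$. The domain of $\Psi$
is $\CC_1(P)\cap L^2(P)$.

\begin{thm}[{\cite[\S3]{Sze08}}]\label{thm:sze}
There is a unique $\Theta_P$ with $-\Theta_P\in\CC_1(P)\cap L^2(P)$ such that
\begin{equation}\label{eq:VI}
\int_{\partial P}\eta\ge\int_P\eta\,\Theta_P\quad
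\text{for all }\eta\in\CC_1(P)\cap L^2(P),\qquad
\int_{\partial P}\Theta_P=\int_P\Theta_P^2 .
\end{equation}
\end{thm}

Put $\psi=-\Theta_P$. On $P\setminus P^*$ it is defined, as usual, by its
lower limit from the interior. As noted in \cite[\S4.2]{LSY26},
\eqref{eq:VI} gives
\begin{equation}\label{eq:strong}
\Psi(\eta)-\Psi(\psi)
=\frac12\|\eta-\psi\|^2+\int_{\partial P}\eta-\int_P\eta\,\Theta_P
\ge\frac12\|\eta-\psi\|^2 .
\end{equation}

\begin{lem}\label{lem:seq}
(1) $\min\Psi$ is the infimum of $\Psi(g)$ over functions $g$ that are smooth
and convex near $P$.

(2) Let $\eta_k\in\CC(P)$ satisfy $\Psi(\eta_k)\to\min\Psi$. Then
$\eta_k\to\psi$ in $L^2(P)$ and locally uniformly on $\intP$, and
$\Mrel(\eta_k)\to\Mrel(\psi)=-\|\Theta_P-\ell_P\|^2$.
\end{lem}

\begin{proof}
(1) We dilate and mollify in the standard way. Fix $x_0\in\intP$. For
$0<t<1$, the function $\psi^t(x)=\psi(x_0+t(x-x_0))$ is finite and convex near
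$P$. On $P^*$ it tends to $\psi$ as $t\to1$, and
$-\infty<\inf\psi\le\psi^t\le\max\{\psi,\psi(x_0)\}$ by convexity. Dominated
convergence gives $\Psi(\psi^t)\to\Psi(\psi)$. Mollifications of $\psi^t$ are
smooth and convex near $P$, and tend to $\psi^t$ uniformly on $P$.

(2) Convergence in $L^2$ follows from \eqref{eq:strong}. Hence each
subsequence has a further one tending to $\psi$ almost everywhere. Convex
functions that converge on a dense subset of $\intP$ converge locally
uniformly \cite[Theorem~10.8]{Roc70}, so $\eta_k\to\psi$ locally uniformly.
Next,
\[
\int_{\partial P}\eta_k=\Psi(\eta_k)-\frac12\|\eta_k\|^2\to\int_{\partial P}\psi,
\]
so $\Mrel(\eta_k)\to\Mrel(\psi)$. Finally, \eqref{eq:VI} with $\eta=\pm\ell_P$
gives $\int_P\ell_P\Theta_P=\int_{\partial P}\ell_P=\int_P\ell_P^2$. Therefore
$\Mrel(\psi)=\int_P(\ell_P\Theta_P-\Theta_P^2)=-\|\Theta_P-\ell_P\|^2$.
\end{proof}

\section{From shortest GKZ vectors to the optimal test function}\label{sec:main}

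In view of Lemma~\ref{lem:seq}, the goal of this section is to show that
$\Psi(\psi_k)\to\min\Psi$.

\subsection{The quantum minimizer}

The next fact is from \cite[\S5.1]{LSY26}; here is a direct proof.

\begin{lem}\label{lem:min}
For any lattice polytope, $\psi_k\ge-2k$, and $\psi_k$ minimizes $\Psi_k$ on
$\CC(P)$.
\end{lem}

\begin{proof}
For $f\in\R^{P_k}$, the number $\langle f,g_T\rangle$ is the mean over $P$ of
the piecewise affine interpolation of $f$ along $T$. This interpolation is at
least $f^\vee$, with equality when $T$ triangulates the domains of affinity of
$f^\vee$ using only their vertices. Thus, as in \cite[Chapter~7]{GKZ94},
\begin{equation}\label{eq:gkz}
\frac1{V_P}\int_Pf^\vee=\min_{g\in\Sigma(P_k)}\langle f,g\rangle .
\end{equation}
Substituting $\eta=2V_Pk^{n+1}h-2k$ and completing the square, we find that
$\Psi_k(\eta)$ equals $4V_P^2k^{n+2}J(h)$ plus a term independent of $h$,
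where
\[
J(h)=\frac12\sum_{u\in P_k}h(u)^2-\frac1{V_P}\int_Ph .
\]
Any $h\in\CC(P)$ lies below $f^\vee$, where $f=h|_{P_k}$. So \eqref{eq:gkz}
gives $J(h)\ge\frac12|f|^2-\langle f,\sigma_k\rangle\ge-\frac12|\sigma_k|^2$.
Now take $h=\sigma_k^\vee$. Since $\sigma_k\ge0$, we have $h\ge0$ on $P$, that
is, $\psi_k\ge-2k$. Also $h\le\sigma_k$ on $P_k$. As $\sigma_k$ is the point of
least norm, the minimum in \eqref{eq:gkz} for $f=\sigma_k$ is $|\sigma_k|^2$.
Hence $J(\sigma_k^\vee)\le\frac12|\sigma_k|^2-|\sigma_k|^2$, and the lower
bound is attained.
\end{proof}

\subsection{Lattice sums of convex functions}\label{subsec:sums}

Consider the tent function
\[
\Lambda(y)=\prod_{i=1}^n\max\{1-|y_i|,0\},
\]
which is even and has integral $1$. A \emph{cell} is a cube $u+[0,1/k]^n$ with
$u\in k^{-1}\Z^n$. The multilinear interpolation of a function $f$ is
\[
I_kf(x)=\sum_{u\in k^{-1}\Z^n}\Lambda(kx-ku)f(u).
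\]
The coefficients $\Lambda(kx-ku)$ express $x$ as a convex combination of the
vertices of any cell containing it. Hence $I_kf\ge f$ on every cell where $f$
is convex. The Appendix deduces the following from this.

\begin{prop}[All lattice polytopes]\label{prop:EM}
For continuous $f:P\to\R$ put
\[
\eps_k(f)=\sup_{|x-y|\le1/k}|f(x)-f(y)|+\frac1k\sup_P|f| .
\]

(1) If $g$ is smooth near $P$, then $L_k(g)=\int_{\partial P}g+O_g(1/k)$.

(2) If $\phi\in\CC(P)$, then $L_k(\phi)\ge\int_{\partial P}\phi-C\eps_k(\phi)$.
\end{prop}

Recall that $P$ is \emph{Delzant} if, at each vertex, the normals $n_F$ of the
incident facets form a basis of $\Z^n$. In this case no modulus of continuity
is needed.

\begin{thm}[Delzant polytopes]\label{thm:key}
If $P$ is Delzant, there are $A,k_0>0$ such that
\[
L_k(\phi)\ge\Big(1-\frac Ak\Big)\int_{\partial P}\phi
\qquad\text{for all }k\ge k_0\text{ and }0\le\phi\in\CC(P).
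\]
\end{thm}

\begin{proof}
\textbf{Step 1}. Interpolate in the vertex charts.

For a vertex $v$, use the functions $l_F$, $F\ni v$, as coordinates
$t^v:\R^n\to\R^n$. By the Delzant condition, $t^v$ preserves $k^{-1}\Z^n$ and
$\mathrm{d}x$, and turns $\mathrm{d}\sigma$ on these facets into the standard
measure of the coordinate hyperplanes. Inside the open set
$U_v=\{l_F>0\text{ for all }F\not\ni v\}$, the polytope coincides with the
orthant $\{t^v\ge0\}$. The sets $U_v$ cover $P$, since $x\in U_v$ when $v$ is
a vertex of the smallest face containing $x$. Fix
$0\le\rho_v\in C_c^\infty(U_v)$ with $\sum_v\rho_v=1$ on $P$, and put
\[
\Lambda_{v,u}(x)=\Lambda\big(kt^v(x)-kt^v(u)\big).
\]
Let $k$ be so large that $\supp\Lambda_{v,u}\subset U_v$ whenever
$\supp\Lambda_{v,u}$ meets $\supp\rho_v$.

A point of $P\cap\supp\rho_v$ lies in a cell of the orthant, in the
coordinates $t^v$. This cell is contained in $U_v$, hence in $P$. By
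convexity, $\rho_v\phi\le\rho_v\sum_{u\in P_k}\Lambda_{v,u}\,\phi(u)$ on $P$.
Sum over $v$ and integrate against the measure
\[
\mu=\mathrm{d}x|_P+\frac{\theta}{2k}\dd\sigma,
\]
where $\theta\in[0,1]$ will be chosen below. We get
\begin{equation}\label{eq:weights}
\int\phi\dd\mu\le\frac1{k^n}\sum_{u\in P_k}w(u)\phi(u),\qquad
w(u)=k^n\sum_v\int\rho_v\Lambda_{v,u}\dd\mu .
\end{equation}

\textbf{Step 2}. Bound the weights.

Suppose that $u\in P_k$ lies on exactly $c$ facets. Only those $v$ with
$\supp\Lambda_{v,u}\subset U_v$ contribute to $w(u)$, and for them we may
compute in the orthant. Exactly $c$ coordinates of $u$ vanish and the others
are at least $1/k$, so
\[
k^n\int\Lambda_{v,u}\dd\mu=\frac1{2^c}+\frac\theta2\cdot\frac{c}{2^{c-1}}
=\frac{1+c\theta}{2^c}\le\Big(\frac{1+\theta}2\Big)^c .
\]
If $c\ge1$, we use $\rho_v=\rho_v(u)+O(1/k)$ on $\supp\Lambda_{v,u}$. If
$c=0$, the measure $\Lambda_{v,u}\,\mu$ is symmetric about $u$, so the linear
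term of the Taylor expansion of $\rho_v$ at $u$ integrates to zero. Since
$\sum_v\rho_v(u)=1$, there is $C_0$ independent of $k,u,\theta$ with
\[
w(u)\le\frac{1+\theta}2+\frac{C_0}k\quad(c\ge1),\qquad
w(u)\le1+\frac{C_0}{k^2}\quad(c=0).
\]
Take $k\ge2C_0$ and $\theta=1-2C_0/k$, so that $w\le1+C_0/k^2$ everywhere.
As $\phi\ge0$, \eqref{eq:weights} gives
$S_k(\phi)\ge(1-C_0/k^2)\int\phi\dd\mu$. Equivalently,
\[
L_k(\phi)\ge\Big(1-\frac{2C_0}k\Big)\int_{\partial P}\phi
-\frac{2C_0}{k}\int\phi\dd\mu .
\]
On each chord of $P$ parallel to the $x_1$-axis, $\phi$ is at most the sum of
its two end values. Integrating over the chords gives the familiar bound
$\int_P\phi\le C\int_{\partial P}\phi$ (compare \cite[Lemma~5.1.3]{Don02}).
So $\int\phi\dd\mu\le(C+1)\int_{\partial P}\phi$, and the theorem follows.
\end{proof}

\subsection{Comparing the two functionals}\label{subsec:compare}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
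For $x,z\in P$, convexity gives $\eta(z)\ge2\eta(\frac{x+z}2)-\eta(x)$.
Averaging over $x$, we get $\eta(z)\ge-(2^{n+1}+1)V_P^{-1}\int_P|\eta|$. So
$\eta+m\ge0$ with $m=C_1\|\eta\|$.

The function $\hat\eta+m$ from \eqref{eq:identity} is convex, and
$\hat\eta+m\ge\eta+m\ge0$. Apply Theorem~\ref{thm:key} to it, with $k>A$, and
use $L_k(1)=\int_{\partial P}1+O(1/k)$ from Proposition~\ref{prop:EM}(1):
\[
L_k(\hat\eta)\ge\Big(1-\frac Ak\Big)\int_{\partial P}(\eta+m)-mL_k(1)
\ge\Big(1-\frac Ak\Big)\int_{\partial P}\eta-\frac{C_2}{k}\|\eta\| .
\]
By \eqref{eq:identity},
\[
\Psi_k(\eta)\ge\Big(1-\frac Ak\Big)\Psi(\eta)
+\frac1k\Big(\frac A2\|\eta\|^2-C_2\|\eta\|\Big),
\]
and the last bracket is at least $-C_2^2/(2A)$.
\end{proof}

\subsection{Convergence}\label{subsec:conv}

Let $P$ be any lattice polytope. If $g$ is smooth and convex near $P$,
Lemma~\ref{lem:min} and Proposition~\ref{prop:EM}(1) give
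$\Psi_k(\psi_k)\le\Psi_k(g)\to\Psi(g)$. By Lemma~\ref{lem:seq}(1),
\begin{equation}\label{eq:upper}
\min\Psi_k=\Psi_k(\psi_k)\le\min\Psi+o(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Since $\psi_k\ge-2k$, Theorem~\ref{thm:compare} and \eqref{eq:upper} give, for
large $k$,
\begin{equation}\label{eq:chain}
\Big(1-\frac Ak\Big)\min\Psi\le\Big(1-\frac Ak\Big)\Psi(\psi_k)
\le\min\Psi_k+\frac Ck\le\min\Psi+o(1).
\end{equation}
So both $\min\Psi_k$ and $\Psi(\psi_k)$ tend to $\min\Psi$.
Lemma~\ref{lem:seq}(2) now gives the convergence of $\psi_k$ and of
$\Mrel(\psi_k)$. Finally, \eqref{eq:pointwise} holds because
$V_Pk^n\sigma_k^\vee=1+\psi_k/(2k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
A uniformly convergent sequence of continuous functions on $P$ is uniformly
bounded and equicontinuous. Conversely, suppose that $\{\psi_k\}$ has these two
properties. Then the convex functions $\hat\psi_k=\psi_k+\psi_k^2/(4k)\ge\psi_k$
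satisfy $\eps_k(\hat\psi_k)\to0$. By \eqref{eq:identity} and
Proposition~\ref{prop:EM}(2),
\[
\Psi_k(\psi_k)\ge\Psi(\psi_k)-o(1).
\]
With \eqref{eq:upper}, this shows again that $\min\Psi_k$ and $\Psi(\psi_k)$
tend to $\min\Psi$. By Lemma~\ref{lem:seq}(2), any uniform limit of a
subsequence of $\psi_k$ agrees with $\psi$ on $\intP$. Being continuous, it
agrees with $\psi$ on all of $P$. The Arzel\`a--Ascoli theorem then gives
$\psi_k\to\psi$ uniformly.
\end{proof}

The two remarks below play no role in the proof.

\begin{rem}[A rate]
By \cite[Theorem~1]{LSY26}, $\psi$ is Lipschitz. Granting this, for Delzant
$P$ we obtain
\[
\min\Psi_k=\min\Psi+O(k^{-1}),\qquad\|\psi_k+\Theta_P\|=O(k^{-1/2}).
\]
By \eqref{eq:chain} and \eqref{eq:strong}, it is enough to show
$\Psi_k(\psi)\le\Psi(\psi)+O(1/k)$. By \eqref{eq:trap} below, this reduces to
$E_k(\psi)=O(1/k)$, which we check by telescoping as in
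\cite[Appendix~A]{LSY26}. On a cell with centre $z$, the mean of $I_k\psi$ is
the average of the vertex values, and the mean of $\psi$ is at least
$\psi(z)$. So the mean of $I_k\psi-\psi$ is at most the sum of the second
differences $\psi(z+d)-2\psi(z)+\psi(z-d)$ over $d\in\{\pm\frac1{2k}\}^n$. For
fixed $d$, the centres lie on $O(k^{n-1})$ lines parallel to $d$. On each line
the second differences add up to $O(1/k)$, since the slope of $\psi$ is
monotone and bounded. Hence $0\le E_k(\psi)\le2k^{1-n}O(k^{n-2})$.
\end{rem}

\begin{rem}[Part (1) can fail for singular polytopes]
Let $P$ be the triangle with vertices $(0,0)$, $(1,0)$, $(1,m)$, and let
$\phi_k=\max\{1-kx_1,0\}$. This example is used in \cite[\S5.5]{LSY26} to show
that the lattice estimate there needs the Delzant condition. For $m\ge7$ the
conclusion itself fails. Indeed, $\phi_k$ vanishes on $P_k\setminus\{0\}$ and
$\int_P\phi_k=m/(6k^2)$. With $s=m/3-2>0$, every smooth convex $g$ satisfies
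\[
\Psi_k(g+sk\phi_k)=\Psi_k(g)+\frac{s\,g(0)}k-\frac{s^2}2 .
\]
Thus $\limsup_k\min\Psi_k\le\min\Psi-s^2/2$. By the proof of part~(2), the
family $\{\psi_k\}$ is then not precompact in $C^0(P)$.
\end{rem}

\appendix

\section{The trapezoid rule on a lattice polytope}

We keep the notation of \S\ref{subsec:sums}. Let $P^{(k)}$ be the union of the
cells contained in $P$.

\begin{thm}
For any lattice polytope $P$ and any continuous $f:P\to\R$,
\begin{equation}\label{eq:trap}
L_k(f)=\int_{\partial P}f+E_k(f)+O\big(\eps_k(f)\big),\qquad
E_k(f)\coloneqq2k\int_{P^{(k)}}(I_kf-f).
\end{equation}
\end{thm}

This contains Proposition~\ref{prop:EM}. For smooth $g$, Taylor's formula
gives $I_kg-g=O_g(k^{-2})$ on $P^{(k)}$, so $E_k(g)$ and $\eps_k(g)$ are both
$O_g(1/k)$. For convex $\phi$ we have $E_k(\phi)\ge0$. The proof of
\eqref{eq:trap} uses the classical device of averaging over translates.

\begin{proof}
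\textbf{Step 1}. Average over translates of $P$.

Extend $f$ to $\R^n$ by composing it with the nearest-point projection onto
$P$. This leaves $\eps=\eps_k(f)$ unchanged, and $f$ varies by $O(\eps)$ over
distances $O(1/k)$. In particular $I_kf-f=O(\eps)$. Since $P\setminus P^{(k)}$
has volume $O(1/k)$,
\[
L_k(f)-E_k(f)=2k\Big(S_k(f)-\int_PI_kf\Big)+O(\eps).
\]
Let $N(y)$ be the sum of $f(u)$ over those $u\in k^{-1}\Z^n$ with
$u+y/k\in P$. Substituting $x=u+y/k$ in each term of $\int_PI_kf$, we obtain
\begin{equation}\label{eq:average}
L_k(f)-E_k(f)=-2\int_{[-1,1]^n}\Lambda(y)\,\frac{N(y)-N(0)}{k^{n-1}}\dd y+O(\eps).
\end{equation}

\textbf{Step 2}. Count layers of lattice points.

As $kl_F(u)$ is an integer, the condition $u+y/k\in P$ reads
\[
kl_F(u)\ge-\lfloor\langle n_F,y\rangle\rfloor\quad\text{for all facets }F .
\]
We pass from $N(0)$ to $N(y)$ in a bounded number of moves, each changing one
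of these bounds by one unit. A move at $F$ adds or removes a layer
\[
\{u\in k^{-1}\Z^n:\ kl_F(u)=j,\ \ kl_{F'}(u)\ge j_{F'}\text{ for }F'\ne F\},
\]
where the integers $j,j_{F'}$ are bounded. Fix $e_F\in\Z^n$ with
$\langle n_F,e_F\rangle=1$. Translation by $-je_F/k$ carries the layer into
the hyperplane of $F$. There it differs from $F\cap P_k$ only within distance
$O(1/k)$ of the relative boundary of $F$, hence in $O(k^{n-2})$ points. So the
sum of $f$ over the layer is
\[
\sum_{u\in F\cap P_k}f(u)+O(k^{n-1}\eps)=k^{n-1}\Big(\int_Ff\dd\sigma+O(\eps)\Big),
\]
the equality being the usual estimate for a Riemann sum on $F$. Adding up the
moves,
\[
\frac{N(y)-N(0)}{k^{n-1}}
=\sum_F\lfloor\langle n_F,y\rangle\rfloor\int_Ff\dd\sigma+O(\eps)
\]
uniformly in $y\in[-1,1]^n$. Finally, $\Lambda$ is even and
$\lfloor r\rfloor+\lfloor-r\rfloor=-1$ for $r\notin\Z$, so
$\int\Lambda(y)\lfloor\langle n_F,y\rangle\rfloor\dd y=-\frac12$. Inserting
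this in \eqref{eq:average} gives \eqref{eq:trap}.
\end{proof}

\end{document}
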